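\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title[Short proofs for Galois closures]{Short proofs of base change and the product formula for non-commutative Galois closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ho and Satriano defined Galois closures of non-commutative rings and proved that they satisfy a product formula and commute with base change. We prove both theorems, in full generality, directly from the definition. Base change comes from a single change of variables, and the product formula no longer depends on it. As an application, we determine the Hermitian representation of a product of algebras.
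\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many representations in arithmetic invariant theory are spaces of arrays that are Hermitian with respect to some algebra. To construct these spaces uniformly, Ho and Satriano \cite{HS} attached a Galois closure to every algebra of degree $n$, commutative or not. Their two main theorems describe how the closure behaves under products and under base change. The purpose of this paper is to give short, self-contained proofs of both.

The commutative theory is due to Bhargava and Satriano \cite{BS}, and was developed further by Gioia \cite{Gioia} and Biesel \cite{Biesel}. For an $R$-algebra $A$ of degree $n$, the \emph{Galois closure} $G(A/R)$ is the quotient of $A^{\otimes n}$ by the left ideal generated by the coefficients of
\[
(1+aT)^{\otimes n}-\det(1+aT),\qquad a\in A.
\]
The difficulty is that these relations are not additive in $a$. In \cite{BS} and \cite{HS} it is overcome with an infinite product expansion of $1-(X+Y)T$ in $\ZZ\langle X,Y\rangle[[T]]$, due to de Smit \cite[Lemma 11]{BS} and related to Amitsur's formula \cite{Amitsur}. From this expansion one extracts addition laws for the coefficients of the characteristic polynomial, transfers them to the elementary symmetric tensors, and shows by induction that the relations for a basis imply all the others. Both theorems of \cite{HS} are deduced from that result. For commutative $A$, Biesel \cite[Proposition 3.10]{Biesel} has a brief proof of base change. It relies on the Ferrand homomorphism and, to identify his closure with $G(A/R)$, on Vaccarino's generators for the ring of multisymmetric functions \cite{Vaccarino}.

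The proofs below use no addition laws and no structure theory of symmetric tensors. The first result expresses the closure of a product through the closures of its factors; Theorem \ref{thm:product} also identifies the module structure.

\begin{introtheorem}[Product formula]
Let $A_1,\dots,A_k$ be $R$-algebras of degrees $n_1,\dots,n_k$, and let $n=\sum n_i$. Then
\[
G(A_1\times\cdots\times A_k/R)\simeq\bigl(G(A_1/R)\otimes\cdots\otimes G(A_k/R)\bigr)^N,
\qquad N=\binom{n}{n_1,\dots,n_k}.
\]
\end{introtheorem}

As in \cite[\S2.3]{HS}, we split $A^{\otimes n}$ into summands indexed by words. We then read off each summand of the closure by setting all but one component of $a$ equal to zero, a specialization that Gioia also uses in the commutative case \cite[\S4]{Gioia}. No reduction to a basis is needed.

The second result is proved as Theorem \ref{thm:base}.

\begin{introtheorem}[Base change]
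For every degree $n$ $R$-algebra $A$ and every commutative $R$-algebra $S$, there is a natural isomorphism
\[
G(A/R)\otimes_RS\simeq G((A\otimes_RS)/S).
\]
\end{introtheorem}

Here the idea is to write the generic element of $A$ as a product. If $u_1,\dots,u_r$ is a basis, then
\[
(1+x_1u_1)\cdots(1+x_ru_r)=1+y_1u_1+\cdots+y_ru_r,\qquad y_i=x_i+\text{higher order terms}.
\]
Tensor powers and determinants are multiplicative, so the defining relation holds for the left-hand side. The substitution $x\mapsto y$ is injective on polynomials, so the relation holds for the generic element, which is insensitive to base change. The ordered product is borrowed from the canonical coordinates of the second kind in Lie theory. Its use here is a generating function form of the triangularity argument of \cite[Proposition 1.9 and Corollary 1.11]{Vaccarino}. Generic elements were used to construct commutative closures in \cite[\S3]{Gioia}.

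Finally, \cite[\S4.2]{HS} derives from the product formula a tensor product formula for Hermitian representations, stated over any base ring. That corollary needs a hypothesis, as we show by example in \S\ref{sec:counter}. In Theorem \ref{thm:herm} we prove a version valid over every ring, and recover the tensor product formula over fields and in other common situations.

\section{Galois closures and their main properties}

Throughout, $R$ is a commutative ring and unadorned tensor products are over $R$. Algebras are associative and unital, with $R$ acting centrally. Indeterminates are central, and tensor powers of polynomials are taken over the corresponding polynomial ring.

\subsection{Algebras of degree $n$}

We recall the setting of \cite[\S2.1]{HS}. An $R$-linear map is \emph{universally injective} if it stays injective after tensoring with any commutative $R$-algebra.

\begin{definition}
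A \emph{degree $n$ $R$-algebra} is an $R$-algebra $A$, free of finite rank as a module, together with a finitely generated commutative $R$-algebra $R'$ and an $R$-algebra map $\iota\colon A\to\Mat_n(R')$. We require that $R\to R'$ and $\iota$ be universally injective, and that
\[
D_a(T):=\det(1+\iota(a)T)=\sum_{j=0}^n s_j(a)T^j
\]
lie in $R[T]$ for every $a\in A$.
\end{definition}

Up to sign, the $s_j(a)$ are the coefficients of the characteristic polynomial of $\iota(a)$.

If $(A_i,R_i,\iota_i)$ has degree $n_i$ for $1\le i\le k$, then $A=\prod A_i$ has degree $n=\sum n_i$ via block diagonal matrices over $R_1\otimes\cdots\otimes R_k$, and
\begin{equation}\label{eq:Dprod}
D_{(a_1,\dots,a_k)}=D_{a_1}\cdots D_{a_k}.
\end{equation}
(In \cite{HS} the coefficient ring is written as the direct product of the $R_i$. We take the tensor product so that the block map is unital. The characteristic polynomials \eqref{eq:Dprod} are the ones prescribed there, and the closure depends on nothing else.)

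\subsection{The Galois closure}

Let $a^{(\ell)}\in A^{\otimes n}$ be the tensor with $a$ in position $\ell$ and $1$ elsewhere, and let $e_j$ be the $j$-th elementary symmetric polynomial. Put
\[
E_a(T):=(1+aT)^{\otimes n}=\sum_{j=0}^n e_j(a^{(1)},\dots,a^{(n)})\,T^j\in A^{\otimes n}[T].
\]

\begin{definition}[{\cite[\S2.2]{HS}}]
Let $I_{A/R}\subseteq A^{\otimes n}$ be the left ideal generated by the coefficients of $E_a-D_a$ for all $a\in A$. The \emph{Galois closure} of $A$ is $G(A/R):=A^{\otimes n}/I_{A/R}$.
\end{definition}

The generators are symmetric tensors, so $S_n$ preserves $I_{A/R}$. Thus $G(A/R)$ is an $S_n$-equivariant left $A^{\otimes n}$-module, that is, a left module over the twisted group ring $A^{\otimes n}*S_n$.

\subsection{Base change and the product formula}

We begin by replacing the family of relations $E_a-D_a$ with one polynomial. Fix a basis $u_1,\dots,u_r$ of $A$ and indeterminates $x=(x_1,\dots,x_r)$, and set
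\[
E(x):=\Bigl(1+\sum_i x_iu_i\Bigr)^{\otimes n}\in A^{\otimes n}[x],\qquad
D(x):=\det\Bigl(1+\sum_i x_i\,\iota(u_i)\Bigr)\in R'[x].
\]

\begin{proposition}\label{prop:generic}
The polynomial $D$ lies in $R[x]$, and the coefficients of $E-D$ generate the left ideal $I_{A/R}$.
\end{proposition}

\begin{proof}
Define $y_1,\dots,y_r\in R[x]$ by
\[
(1+x_1u_1)\cdots(1+x_ru_r)=1+\sum_i y_iu_i.
\]
Then $y_i=x_i+(\text{terms of degree}\ge2)$. If $M$ is an $R$-module and $F\in M[x]$ is nonzero, then $F(y)$ has the same lowest homogeneous part as $F$. Hence
\begin{equation}\label{eq:inj}
F(y)=0\quad\Longrightarrow\quad F=0.
\end{equation}
Since determinants and tensor powers are multiplicative,
\[
D(y)=D_{u_1}(x_1)\cdots D_{u_r}(x_r),\qquad E(y)=E_{u_1}(x_1)\cdots E_{u_r}(x_r).
\]
In particular $D(y)\in R[x]$. Applying \eqref{eq:inj} to the image of $D$ in $(R'/R)[x]$ gives $D\in R[x]$.

Let $v\in G(A/R)$ be the class of $1$. By definition, $E_{u_i}(x_i)$ acts on $v$ as the scalar $D_{u_i}(x_i)\in R[x]$. Scalars are central, so $E(y)v=D(y)v$. Applying \eqref{eq:inj} to $(E-D)v\in G(A/R)[x]$ shows that the coefficients of $E-D$ lie in $I_{A/R}$. They generate it, because for $a=\sum c_iu_i$ the substitution $x_i=c_iT$ turns $E-D$ into $E_a-D_a$.
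\end{proof}

\begin{remark}\label{rmk:basis}
Only the relations for $u_1,\dots,u_r$ were applied to $v$. Running the same proof in the quotient of $A^{\otimes n}$ by these relations shows that they already generate $I_{A/R}$. This recovers the basis statement of \cite[\S2.3]{HS}.
\end{remark}

\begin{theorem}[Base change]\label{thm:base}
Let $(A,R',\iota)$ be a degree $n$ $R$-algebra, let $S$ be a commutative $R$-algebra, and write $A_S=A\otimes S$. Then $(A_S,R'\otimes S,\iota\otimes1)$ is a degree $n$ $S$-algebra, and the identification $A^{\otimes n}\otimes S=A_S^{\otimes_S n}$ induces an isomorphism
\[
G(A/R)\otimes S\simeq G(A_S/S)
\]
of left $(A_S^{\otimes_S n}*S_n)$-modules.
\end{theorem}

\begin{proof}
Freeness, finite generation and universal injectivity are preserved by base change. For $b=\sum u_i\otimes c_i\in A_S$ we have $D_b(T)=D(c_1T,\dots,c_rT)$, which lies in $S[T]$ because $D\in R[x]$. So $A_S$ has degree $n$.

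The polynomial $E-D$ for the basis $(u_i\otimes1)$ of $A_S$ is the image of the one for $(u_i)$. By Proposition \ref{prop:generic}, applied to $A$ and to $A_S$, the left ideal $I_{A_S/S}$ is therefore the image of $I_{A/R}\otimes S$. Right exactness of the tensor product gives the isomorphism. It is equivariant because the identification respects multiplication and the action of $S_n$.
\end{proof}

We turn to products; the argument is independent of the two results above. Let $A=A_1\times\cdots\times A_k$, where $A_i$ has degree $n_i$ and $n=\sum n_i$, and put
\[
H:=S_{n_1}\times\cdots\times S_{n_k},\qquad W:=G(A_1/R)\otimes\cdots\otimes G(A_k/R).
\]
The ring $A^{\otimes n}$ acts on $W$ through its quotient $A_1^{\otimes n_1}\otimes\cdots\otimes A_k^{\otimes n_k}$. It acts on $\Ind_H^{S_n}W=R[S_n]\otimes_{R[H]}W$ by $b\cdot(\sigma\otimes g)=\sigma\otimes\sigma^{-1}(b)g$.

\begin{theorem}[Product formula]\label{thm:product}
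There is an isomorphism of left $(A^{\otimes n}*S_n)$-modules
\[
G(A/R)\simeq\Ind_H^{S_n}W.
\]
In particular, $G(A/R)$ is a direct sum of $\binom{n}{n_1,\dots,n_k}$ copies of $W$ as an $R$-module.
\end{theorem}

\begin{proof}
For $m\ge0$, let $G_m(A_i)$ be the quotient of $A_i^{\otimes m}$ by the left ideal generated by the coefficients of
\[
(1+aT)^{\otimes m}-D_a(T),\qquad a\in A_i.
\]
For $m=n_i$ this is $G(A_i/R)$. For $m\ne n_i$ it is zero, since $a=1$ gives $(1+T)^m-(1+T)^{n_i}$, whose leading coefficient is $\pm1$.

The ring $A^{\otimes n}$ is the product of the rings $A_w=A_{w_1}\otimes\cdots\otimes A_{w_n}$, indexed by words $w\in\{1,\dots,k\}^n$. A left ideal in a finite product of rings is the product of its projections. Hence
\[
G(A/R)=\bigoplus_w G_w,\qquad G_w=A_w/I_w,
\]
where $I_w$ is the projection of $I_{A/R}$. The group $S_n$ permutes the summands as it permutes the words, so it suffices to compute $G_w$ for $w=1^{m_1}2^{m_2}\cdots k^{m_k}$. By \eqref{eq:Dprod}, $I_w$ is then generated by the coefficients of
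\begin{equation}\label{eq:rel}
(1+a_1T)^{\otimes m_1}\otimes\cdots\otimes(1+a_kT)^{\otimes m_k}-D_{a_1}(T)\cdots D_{a_k}(T),\qquad a_i\in A_i.
\end{equation}
Every polynomial \eqref{eq:rel} vanishes under the surjection $A_w\to\bigotimes_iG_{m_i}(A_i)$, which identifies $(1+a_iT)^{\otimes m_i}$ with $D_{a_i}(T)$ in the $i$-th factor. Conversely, the kernel of this surjection is generated by the defining relations of the individual factors, and these are the cases of \eqref{eq:rel} in which at most one $a_i$ is nonzero. Therefore
\[
G_w=G_{m_1}(A_1)\otimes\cdots\otimes G_{m_k}(A_k).
\]
This equals $W$ for $w_0=1^{n_1}\cdots k^{n_k}$, and is zero for all other $(m_1,\dots,m_k)$.

So only the words in the orbit of $w_0$ contribute. The stabilizer of $w_0$ is $H$, whence $G(A/R)=\bigoplus_{\sigma\in S_n/H}\sigma(W)$. The map $\sigma\otimes g\mapsto\sigma(g)$ is thus an $S_n$-equivariant isomorphism $\Ind_H^{S_n}W\to G(A/R)$. It is $A^{\otimes n}$-linear because $b\,\sigma(g)=\sigma(\sigma^{-1}(b)g)$.
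\end{proof}

\section{Hermitian representations of products}

\subsection{Definitions}

Let $U$ be a free $R$-module of finite rank, and let $S_n$ act diagonally on $M_A:=G(A/R)\otimes U^{\otimes n}$. Following \cite[\S4.1]{HS}, the \emph{Hermitian representation} of $A$ is
\[
\HH_{A,U}:=M_A^{S_n}.
\]
An element $\gamma\in A\otimes\End(U)$ acts on it through $\gamma^{\otimes n}$.

\subsection{The product formula for $\HH_{A,U}$}

We keep the notation of Theorem \ref{thm:product}.

\begin{theorem}\label{thm:herm}
Over any ring $R$, there is an isomorphism
\[
\HH_{A,U}\simeq(M_{A_1}\otimes\cdots\otimes M_{A_k})^H
\]
compatible with the action of $A\otimes\End(U)=\prod_i(A_i\otimes\End(U))$. The resulting map
\[
\HH_{A_1,U}\otimes\cdots\otimes\HH_{A_k,U}\longrightarrow\HH_{A,U}
\]
is an isomorphism in each of the following cases:
\begin{enumerate}
\item every $n_i!$ is invertible in $R$;
\item every $G(A_i/R)$ and every $\HH_{A_i,U}$ is flat over $R$.
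\end{enumerate}
\end{theorem}

The second case includes all fields, and all Dedekind domains when the $G(A_i/R)$ are torsion-free.

\begin{proof}
By Theorem \ref{thm:product}, $M_A$ is the direct sum over $S_n/H$ of the translates of $W\otimes U^{\otimes n}=\bigotimes_iM_{A_i}$. Projection to this summand identifies $M_A^{S_n}$ with $(\bigotimes_iM_{A_i})^H$; the inverse sums the translates. For $\gamma=(\gamma_1,\dots,\gamma_k)$, the operator $\gamma^{\otimes n}$ preserves each summand and acts on this one by $\bigotimes_i\gamma_i^{\otimes n_i}$. This proves the first claim.

Let $F$ be an $R$-module with trivial action. The map $\HH_{A_i,U}\otimes F\to(M_{A_i}\otimes F)^{S_{n_i}}$ is bijective when $n_i!$ is invertible, by averaging. It is also bijective when $F$ is flat, since the invariants are the kernel of $m\mapsto(\sigma m-m)_{\sigma\in S_{n_i}}$. Apply this for $i=1,\dots,k$ in turn, with $F=\bigotimes_{j<i}\HH_{A_j,U}\otimes\bigotimes_{j>i}M_{A_j}$.
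\end{proof}

\subsection{Example: a quadratic algebra in characteristic $2$}\label{sec:counter}

Without a hypothesis, the tensor product formula of \cite[\S4.2]{HS} can fail. Let $R=\FF_2[s,t]/(s,t)^2$. Its maximal ideal $\mm\simeq\FF_2^2$ is the annihilator of $t$. Let $B=R[z]/(z^2-tz)$, of degree $2$ via its regular representation, and take $U=R$.

Since $D_z=1+tT$, Remark \ref{rmk:basis} shows that $I_{B/R}$ is generated by $z^{(1)}+z^{(2)}-t$ and $z^{(1)}z^{(2)}$. Eliminating $z^{(2)}$ gives $G(B/R)\simeq B$, with the transposition acting by $z\mapsto t-z=z+t$. So $\HH_{B,U}=R\oplus\mm z$, and
\[
\dim_{\FF_2}(\HH_{B,U}\otimes\HH_{B,U})=3+2+2+4=11.
\]
On the other hand, Theorem \ref{thm:herm} gives $\HH_{B\times B,U}\simeq(B\otimes B)^{S_2\times S_2}$. The two transpositions change $a+bz^{(1)}+cz^{(2)}+dz^{(1)}z^{(2)}$ by $t(b+dz^{(2)})$ and $t(c+dz^{(1)})$, respectively. This element is thus invariant exactly when $b,c,d\in\mm$, and
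\[
\dim_{\FF_2}\HH_{B\times B,U}=3+2+2+2=9.
\]
Hence $\HH_{B\times B,U}$ and $\HH_{B,U}\otimes\HH_{B,U}$ are not isomorphic.

\end{document}
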